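\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\GR}{\mathrel{\mathcal R}}
\newcommand{\GL}{\mathrel{\mathcal L}}
\newcommand{\GJ}{\mathrel{\mathcal J}}
\newcommand{\GH}{\mathrel{\mathcal H}}
\newcommand{\leR}{\leq_{\mathcal R}}
\newcommand{\leL}{\leq_{\mathcal L}}
\newcommand{\leJ}{\leq_{\mathcal J}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Equations over finite semigroups]{Potential properties and the solvability of equations in finite extensions of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite system of semigroup equations with constants determines a decision problem: given a finite semigroup and values for the constants, is there a solution in some larger finite semigroup? Kublanovsky and Sapir proved that this is undecidable for the system expressing mutual divisibility, and asked for a description of the systems for which it is decidable. We show that no effective description exists. Every computably enumerable Turing degree is the degree of such a problem, for a system with two constants and two unknowns, and the systems with a decidable problem form a $\Sigma^0_3$-complete set. We do obtain complete descriptions for two natural families: systems of conditions on Green's preorders, and single equations in which no constant is repeated. In both families the only decidable cases are the trivial ones and those that reduce to divisibility on one side. In particular, the problem for the equation $a=bxb$ is undecidable.
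\end{abstract}

\maketitle

\section{Background and definitions}

\subsection{Some notation}
For a semigroup $S$, let $S^1$ be the result of adjoining a new identity element. Functions and partial functions act on the right. An \emph{extension} of $S$ is a semigroup into which $S$ has been embedded; an identity or zero of $S$ need not remain one in an extension. Right multiplication makes the full transformation monoid $\mathcal T(S^1)$ a regular extension of $S$. The \emph{period} of an element $a$ of a finite semigroup is the least $n\geq 1$ such that $a^{h+n}=a^h$ for some $h\geq1$.

We write $s\leR t$, $s\leL t$ and $s\leJ t$ when $s$ lies in $tS^1$, $S^1t$ and $S^1tS^1$ respectively. The corresponding equivalences are Green's relations $\mathcal R$, $\mathcal L$ and $\mathcal J$, and $\mathcal H=\mathcal R\cap\mathcal L$; see \cite{CP}. In a finite semigroup we have $\mathcal J=\mathcal R\circ\mathcal L$, together with the following \emph{stability} laws:
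\begin{align*}
&\bullet\quad s\leR t \And t\leJ s\ \Rightarrow\ s\GR t,&\\
&\bullet\quad s\leL t \And t\leJ s\ \Rightarrow\ s\GL t.&
\end{align*}
We abbreviate ``computably enumerable'' to ``c.e.''.

\subsection{Potential properties}
Lyapin \cite{lyapin} called a property of elements of a semigroup \emph{potential} if it holds in some extension. Divisibility on one side is the basic example, and it has a simple criterion.

\begin{lem}[Lyapin]\label{lem:lyapin}
The following are equivalent for elements $s,t$ of a semigroup $S$.
\begin{enumerate}
\item $s\leR t$ in some extension of $S$.
\item For all $u,v\in S^1$, if $ut=vt$ then $us=vs$.
\item $s\leR t$ in $\mathcal T(S^1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly (3) implies (1) and (1) implies (2). Given (2), the rule $ut\mapsto us$ is well defined on $S^1t$, and any transformation $x$ extending it satisfies $tx=s$.
\end{proof}

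For finite $S$, then, any list of $\leR$ conditions can be tested for potential truth in polynomial time, and a finite extension always suffices. The same holds for $\leL$.

Other potential properties have proved harder. In 1966 Rhodes asked whether one can decide if two elements of a finite semigroup are $\mathcal J$-related in some finite extension. Kublanovsky and Sapir \cite{KS} showed that one cannot. Their proof built on Kublanovsky's theorem, published in \cite{HKMST}, that embeddability into a finite $0$-simple semigroup is undecidable. Sapir \cite{sapir} and Jackson \cite{jackson} obtained undecidability results for the problem of placing subsets of a finite semigroup inside $\mathcal H$-classes of an extension. In those results the subsets have unbounded size, so the associated system of equations varies with the input.

\subsection{The problem of Kublanovsky and Sapir}
Take two disjoint alphabets, whose letters are called \emph{constants} and \emph{unknowns}. An \emph{equation} is a formal equality of two nonempty words in these letters, and a \emph{system} is a finite set of equations. Each system $\Sigma$ gives the following decision problem $\Fin(\Sigma)$.
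\begin{itemize}
\item \emph{Instance}: a finite semigroup $S$, given by its multiplication table, and a value in $S$ for each constant of $\Sigma$.
\item \emph{Question}: does $\Sigma$ have a solution in some finite extension of $S$?
\end{itemize}
Thus $\Fin(a=bx)$ is decidable, while $\Fin(a=xby,\ b=x'ay')$ is the problem of Rhodes. By searching through finite extensions, one sees that the positive instances of $\Fin(\Sigma)$ form a c.e.\ set, uniformly in $\Sigma$.

Kublanovsky and Sapir asked for a description of the equations and systems $\Sigma$ for which $\Fin(\Sigma)$ is decidable. This is Problem 1.1 in the recent collection \cite{notebook} of unsolved problems in semigroup theory.

Our main result is that for systems the problem has a negative solution. In Section \ref{sec:general} we show that every c.e.\ Turing degree is the degree of some $\Fin(\Sigma)$, and deduce that the class to be described is $\Sigma^0_3$-complete. No algorithm recognises this class, and neither it nor its complement can be effectively listed. To determine the degree of $\Fin(\Sigma)$ we must understand all of its instances, and not only those produced by a reduction. We do this by a representation in partial functions, which links an arbitrary finite semigroup to a machine in such a way that the machine can detect only the period of one element.

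In Section \ref{sec:special} we give the requested description explicitly for two families. One consists of all finite conjunctions of conditions on Green's preorders, which is the setting of the questions of Lyapin and Rhodes. The other consists of all single equations whose constants are distinct. As far as we know, these results are new even for the relation $a\GH b$ between two elements. Single equations with repeated constants are not classified here; we return to them in Section \ref{sec:open}.

\subsection{Monomial matrices}
Let $K$ be a monoid with zero. We write $M_n(K)$ for the set of $n\times n$ matrices over $K$ having at most one nonzero entry in each row. No addition is needed to multiply such matrices, and $M_n(K)$ is again a monoid with zero. The matrix with entry $s$ in position $(i,j)$ and zeros elsewhere is $sE_{ij}$, and we write other matrices as formal sums of these. Indices start at $0$ or at $1$, as convenient. Each \emph{corner} $KE_{ii}$ is a copy of $K$, and for fixed $s$ the matrices $sE_{ij}$ are all $\mathcal J$-related.

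We will use two standard constructions. The second is a finite form of the embedding theorem of Evans \cite{evans52}.

\begin{lem}\label{lem:roots}
If $T$ is a finite semigroup, $t\in T$ and $n\geq 1$, then $x^n=t$ has a solution in a finite extension of $T$.
\end{lem}
\begin{proof}
Let $K$ be $T$ with an identity and a zero adjoined. Embed $T$ in $M_n(K)$ by $s\mapsto\diag(s,\dots,s)$, and take $x=E_{12}+\dots+E_{n-1,n}+tE_{n1}$.
\end{proof}

\begin{lem}\label{lem:two}
Let $\Sigma$ be a system with unknowns $x_1,\dots,x_k$, and let $\Sigma'$ be obtained by replacing each $x_i$ by $yz^iy$, where $y,z$ are new unknowns. For any values of the constants in a semigroup $S$, the system $\Sigma$ has a solution in an extension of $S$ if and only if $\Sigma'$ does. The same is true for finite extensions.
\end{lem}
\begin{proof}
A solution of $\Sigma'$ gives one of $\Sigma$. Conversely, let $t_1,\dots,t_k$ solve $\Sigma$ in $T$, and let $K$ be as in the previous proof. Identify $T$ with $TE_{00}\subseteq M_{k+2}(K)$, and put
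\[
y=E_{01}+\sum_{i=1}^k t_iE_{i+1,0},\qquad z=\sum_{i=1}^k E_{i,i+1}.
\]
Then $yz^i=E_{0,i+1}$, so $yz^iy=t_iE_{00}$ for $1\leq i\leq k$.
\end{proof}

\section{Arbitrary systems}\label{sec:general}

\subsection{Machines with a dial}
We use a nondeterministic version of the counter machines of Minsky \cite{minsky}, with one extra register, called the dial, that counts modulo some number $n$. This modulus is the only input to the machine.

\begin{defn}
A \emph{dial machine} has registers $0,1,\dots,d$, where $d\geq2$ and register $0$ is the dial. It has a finite set $Q$ of states, including a start state $q_0$ and a different failure state $o$. Finally it has a finite set of instructions, each leading from a state $q$ to a state $q'$ and having one of three forms.
\begin{itemize}
\item $(q,+k,q')$, with $0\leq k\leq d$, adds one to register $k$.
\item $(q,-k,q')$, with $1\leq k\leq d$, subtracts one from register $k$, and applies only when that register is positive.
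\item $(q,?k,q')$, with $0\leq k\leq d$, changes no register, and applies only when register $k$ is zero.
\end{itemize}
For $n\geq1$, an \emph{$n$-configuration} is a pair $(q,v)$ with $q\in Q$ and $v=(v_0,\dots,v_d)\in\mathbb Z_n\times\mathbb N^d$. It is \emph{reachable} if some sequence of instructions leads to it from $(q_0,\mathbf 0)$. It \emph{can fail} if some sequence of instructions, possibly empty, leads from it to a configuration with state $o$.
\end{defn}

Several instructions may apply to the same configuration. An unconditional change of state is obtained by testing a register that is otherwise unused.

Registers $1$ and $2$ in the next lemma are kept equal so that a finite semigroup cannot imitate an infinite computation. This device goes back to Gurevich's work on the word problem for finite semigroups \cite{gurevich}.

\begin{lem}\label{lem:machine}
From an index for a c.e.\ set $W$ of primes, one can construct a dial machine $M_W$ with a state $q_1$ such that the following hold for all $n\geq1$.
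\begin{enumerate}
\item If some member of $W$ divides $n$, then there are only finitely many reachable $n$-configurations, and none has state $o$.
\item If no member of $W$ divides $n$, then there are reachable $n$-configurations $(q_1,v)$ with $v_1=v_2$ arbitrarily large.
\item Every $n$-configuration $(q_1,v)$ with $v_1>v_2$ can fail.
\end{enumerate}
\end{lem}
\begin{proof}
Counter machines simulate Turing machines, so we can construct a deterministic counter program $E$ that enumerates $W$ in the following sense. Started with empty registers, $E$ runs forever. Whenever it is in a certain output state, a certain register contains a prime, and the primes output in this way are exactly the members of $W$. We assume that $E$ does not use registers $0,1,2,3$.

The machine $M_W$ simulates $E$, with two additions. First, after each step of $E$ it adds one to each of registers $1$ and $2$, and then may either continue or move to $q_1$. From $q_1$ there are just two courses of action. It may subtract one from register $1$, subtract one from register $2$, and return to $q_1$. Or it may test that register $2$ is zero, subtract one from register $1$, and enter $o$. So $(q_1,v)$ can fail exactly when $v_1>v_2$, which gives (3). Only finitely many configurations can be reached from a given $(q_1,v)$, and every reachable $(q_1,v)$ has $v_1=v_2$. In particular, state $o$ is never reachable.

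Second, whenever $E$ outputs a prime $p$, the machine enters a loop before resuming the simulation. One pass of the loop adds one to the dial and adds one modulo $p$ to register $3$. This is done by a deterministic subroutine whose auxiliary registers are empty between passes. After any pass the machine may begin another. If register $3$ is nonzero it may instead leave the loop, by testing that the dial is zero and then emptying register $3$.

The dial and register $3$ are both zero on entry to the loop, so after $h$ passes they contain the residues of $h$ modulo $n$ and modulo $p$. A visit to the loop therefore involves only finitely many configurations. An exit is possible if and only if some multiple of $n$ is not a multiple of $p$, that is, if and only if $p\nmid n$. All exits from a given visit lead to the same configuration.

If some member of $W$ divides $n$, the simulation cannot get past the first output of such a prime, and (1) follows. Otherwise every step of $E$ is simulated, and (2) follows.
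\end{proof}

\subsection{Equations for a machine}
Let $M$ be any dial machine. We define a system $\Sigma_M$ with two constants $a,b$. Its unknowns are the states of $M$, letters $c_k,z_k$ for $0\leq k\leq d$, a letter $x_I$ for each instruction $I$, and five further letters $m,f,g,u,r$. Informally, $m$ stands for empty registers, $c_k$ for adding one to register $k$, and $z_k$ for testing that register.

The first equations describe the registers. Here $k,l$ range over $0,\dots,d$, with $k\neq l$.
\begin{align}
&\bullet\quad c_kc_l=c_lc_k,\qquad z_kc_l=c_lz_k,\qquad mz_k=m.&\label{eq:reg}
\end{align}
Next, each instruction $I$ contributes one equation.
\begin{align}
&\bullet\quad q=c_kq'x_I\qquad\text{if }I=(q,+k,q'),&\label{eq:inc}\\
&\bullet\quad c_kq=q'x_I\qquad\text{if }I=(q,-k,q'),&\label{eq:dec}\\
&\bullet\quad z_kq=q'x_I\qquad\text{if }I=(q,?k,q').&\label{eq:test}
\end{align}
For all $k$ and $I$, the failure state satisfies
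\begin{align}
&\bullet\quad c_ko=o,\qquad ox_I=o.&\label{eq:fail}
\end{align}
The remaining equations connect the machine with the constants.
\begin{align}
&\bullet\quad m=fg,\qquad ag=gc_0,\qquad c_0u=uc_0,\qquad mc_0u=m,&\label{eq:dial}\\
&\bullet\quad ab=b,\qquad mq_0r=b,\qquad mor=b^2.&\label{eq:out}
\end{align}

In the next two lemmas, $S$ is a finite semigroup, $a$ and $b$ denote the values of the constants in $S$, and $n$ is the period of $a$. We write $\varepsilon_k$ for the vector with $1$ in coordinate $k$ and $0$ elsewhere.

\begin{lem}\label{lem:sound}
Suppose that $b\neq b^2$, and that $\Sigma_M$ has a solution in an extension $T$ of $S$.
\begin{enumerate}
\item No reachable $n$-configuration has state $o$.
\item If $T$ is finite, there are $h,l\geq1$ with the following property. Whenever $(q,v)$ is a reachable $n$-configuration with $v_1\geq h$, the configuration $(q,v+l\varepsilon_1)$ cannot fail.
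\end{enumerate}
\end{lem}
\begin{proof}
We use the name of each unknown for its value. By \eqref{eq:dial} we have $mc_0^{\,j}=fa^jg$ for all $j\geq1$, so $mc_0^{\,j+n}=mc_0^{\,j}$ for some $j$. Multiply on the right by $u^j$. As $u$ commutes with $c_0$ and $m(c_0u)^j=m$, we obtain $mc_0^{\,n}=m$. Hence
\[
[v]:=mc_0^{v_0}c_1^{v_1}\cdots c_d^{v_d}
\]
is well defined for $v\in\mathbb Z_n\times\mathbb N^d$, factors with exponent zero being omitted. By \eqref{eq:reg} we have $[v]c_k=[v+\varepsilon_k]$, and $[v]z_k=[v]$ whenever $v_k=0$.

Suppose that an instruction $I$ takes $(q,v)$ to $(q',v')$. We claim that $[v]q=[v']q'x_I$. For an addition, \eqref{eq:inc} gives $[v]q=[v]c_kq'x_I=[v']q'x_I$. For a subtraction, \eqref{eq:dec} gives $[v]q=[v']c_kq=[v']q'x_I$. For a test we have $v'=v$ and $v_k=0$, and \eqref{eq:test} gives $[v]q=[v]z_kq=[v']q'x_I$.

Call $(q,v)$ \emph{null} if $[v]q=mo$. By \eqref{eq:fail}, every configuration with state $o$ is null. By the claim and \eqref{eq:fail}, a configuration with a null successor is null. So every configuration that can fail is null. On the other hand $(q_0,\mathbf 0)$ is not null, since $mq_0=mo$ would give $b=b^2$ by \eqref{eq:out}. Hence no reachable configuration is null, and (1) follows.

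If $T$ is finite, choose $h,l\geq1$ with $c_1^{h+l}=c_1^h$. For reachable $(q,v)$ with $v_1\geq h$ we then have $[v+l\varepsilon_1]q=[v]q\neq mo$. So $(q,v+l\varepsilon_1)$ is not null, and cannot fail.
\end{proof}

For the converse we represent $S$ and the machine together by partial functions. The purpose of the equation $ab=b$ is to provide a partial action of $S$ in which $a$ has a cycle of length $n$ while $b$ is nowhere defined. The dial can be driven from copies of this action without affecting the equations for $b$.

\begin{lem}\label{lem:complete}
Suppose that $ab=b$, that $n>1$, and that no reachable $n$-configuration has state $o$. Then $\Sigma_M$ has a solution in an extension of $S$. If there are only finitely many reachable $n$-configurations, the extension may be chosen finite.
\end{lem}
\begin{proof}
If there are finitely many reachable configurations, let $B$ be a finite initial segment of $\mathbb N$ containing all values taken by registers $1,\dots,d$ in them. Otherwise let $B=\mathbb N$. Put $\Gamma=\mathbb Z_n\times B^d$, and define partial functions on $\Gamma$ as follows.
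\begin{itemize}
\item $c_k$ sends $v$ to $v+\varepsilon_k$ whenever this lies in $\Gamma$. Thus $c_0$ is a permutation, and we let $u$ be its inverse.
\item $z_k$ is the identity on $\{v\mid v_k=0\}$.
\item A state $q$ is the identity on $\{v\mid (q,v)\text{ is reachable}\}$. So $o$ is empty.
\item If $I$ leads from $q$ to $q'$, then $x_I$ sends $v'$ to $v$ whenever $(q,v)$ is reachable and $I$ takes $(q,v)$ to $(q',v')$. Note that $v$ is determined by $I$ and $v'$.
\end{itemize}
The commutation laws in \eqref{eq:reg} and \eqref{eq:dial} clearly hold, as does \eqref{eq:fail}. A successor of a reachable configuration is reachable, so $q'x_I=x_I$. If $I$ is an addition then $c_kx_I=q$, if it is a subtraction then $x_I=c_kq$, and if it is a test then $x_I=z_kq$. Hence \eqref{eq:inc}--\eqref{eq:test} hold. Now regard all of these maps as transformations of $\Gamma^\bot=\Gamma\cup\{\bot\}$, fixing the new point $\bot$ and taking the value $\bot$ where previously undefined. The equations just checked remain true.

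Let $e$ be the idempotent power of $a$, and let $R$ be its $\mathcal R$-class in $S$. The elements $ea^h$, for $h\in\mathbb Z_n$, form a cyclic group of order $n$ contained in $R$. Put $X=S^1$, and form the disjoint union
\[
Y=X\ \sqcup\ (X\times R)\ \sqcup\ (X\times\Gamma^\bot).
\]
Let $s\in S$ act on the first part by $y\mapsto ys$, on the second by $(y,\rho)\mapsto(y,\rho s)$ whenever $\rho s\in R$, and nowhere else. For $\rho\in R$, the condition $\rho st\in R$ implies $\rho s\in R$. So this is a homomorphism from $S$ to the monoid of partial functions on $Y$, and the action on $X$ shows that it is injective. This monoid is our extension. It is finite if $B$ is.

We claim that $b$, and hence also $b^2$, is undefined on $X\times R$. From $ab=b$ we get $eb=b$, so $b\leR e$. If $\rho b\in R$ for some $\rho$, then $e\leJ b$, so $b\GR e$ by stability. Writing $e=bs$ with $s\in S^1$, we find that $ae=abs=e$. This contradicts $n>1$.

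Let the maps $c_k,u,z_k,q,x_I$ act on the second coordinate of $X\times\Gamma^\bot$, and be undefined on the rest of $Y$. The other unknowns are defined at the following points only, where $y\in X$.
\begin{itemize}
\item $f$ sends $y$ to $(y,e)$.
\item $g$ sends $(y,\rho)\in X\times R$ to $(y,h\varepsilon_0)$ if $\rho e=ea^h$, where $h\in\mathbb Z_n$.
\item $m$ sends $y$ to $(y,\mathbf 0)$.
\item $r$ sends $(y,\mathbf 0)$ to $yb$, and $(y,\bot)$ to $yb^2$.
\end{itemize}
The equations $m=fg$, $mz_k=m$ and $mc_0u=m$ are immediate. The maps $mq_0r$ and $mor$ have domain $X$, and send $y$ to $yb$ and $yb^2$ respectively. By the claim they equal $b$ and $b^2$, so \eqref{eq:out} holds.

It remains to check that $ag=gc_0$. Both sides are undefined outside $X\times R$. Let $\rho\in R$. Since $ae=ea$ and $ea^n=e$, we have
\[
\rho e=ea^h\iff (\rho a)e=ea^{h+1}.
\]
When these hold, $ea^{h+1}\leR\rho a\leR\rho$, so $\rho a\in R$. Thus each side is defined at $(y,\rho)$ exactly when $\rho e=ea^h$ for some $h$, and then has the value $(y,(h+1)\varepsilon_0)$.
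\end{proof}

\subsection{Degrees of unsolvability}
We can now determine all positive instances for the machines of Lemma \ref{lem:machine}.

\begin{pro}\label{pro:exact}
Let $W$ be a c.e.\ set of primes, and let $M=M_W$. An instance $(S,a,b)$ of $\Fin(\Sigma_M)$ is positive if and only if $ab=b$ and at least one of the following holds.
\begin{enumerate}
\item $b=b^2$.
\item Some member of $W$ divides the period of $a$.
\end{enumerate}
\end{pro}
\begin{proof}
Suppose that $ab=b$. If $b=b^2$, a solution in $S^1$ is obtained by setting $g=m=b$ and giving every other unknown the value $1$. If (2) holds then the period exceeds $1$, and Lemmas \ref{lem:machine}(1) and \ref{lem:complete} give a solution in a finite extension.

Conversely, suppose there is a solution in a finite extension. Then $ab=b$ by \eqref{eq:out}. Assume that (1) and (2) both fail, and take $h,l$ as in Lemma \ref{lem:sound}(2). By Lemma \ref{lem:machine}(2) there is a reachable configuration $(q_1,v)$ with $v_1=v_2\geq h$. But $(q_1,v+l\varepsilon_1)$ can fail by Lemma \ref{lem:machine}(3), contrary to the choice of $h$ and $l$.
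\end{proof}

\begin{thm}\label{thm:main}
From an index for a c.e.\ set $A\subseteq\mathbb N$, one can construct a system $\Sigma$ with two constants and two unknowns such that $\Fin(\Sigma)$ is Turing equivalent to $A$.
\end{thm}
\begin{proof}
List the primes as $p_0<p_1<\cdots$, and let $W=\{p_i\mid i\in A\}$ and $M=M_W$. Proposition \ref{pro:exact} decides $\Fin(\Sigma_M)$ given an oracle for $A$.

For the reverse reduction, let $S_i$ consist of a cyclic group of order $p_i$ with generator $a$, together with an element $b$ and a zero $0$, where $ab=ba=b$ and $b^2=0$. By Proposition \ref{pro:exact}, the instance $(S_i,a,b)$ is positive if and only if $i\in A$.

Finally, Lemma \ref{lem:two} replaces $\Sigma_M$ by a system in two unknowns having the same positive instances.
\end{proof}

\begin{cor}\label{cor:sigma3}
The set of systems $\Sigma$ for which $\Fin(\Sigma)$ is decidable is $\Sigma^0_3$-complete. This remains true for systems with two constants and two unknowns.
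\end{cor}
\begin{proof}
The set $\mathrm{Rec}$ of indices of those c.e.\ sets that are computable is $\Sigma^0_3$-complete \cite[Chapter IV]{soare}. Theorem \ref{thm:main} gives a many-one reduction from $\mathrm{Rec}$ to our set. An index for the positive instances of $\Fin(\Sigma)$ can be computed from $\Sigma$, which gives a reduction in the other direction.
\end{proof}

In particular, the decidable systems cannot be described by any criterion that is algorithmically checkable, even with an oracle for the halting problem. Nor can they be described by an effective list of permitted systems or of forbidden ones.

\section{Some classical cases}\label{sec:special}

\subsection{Two encodings of finite groups}
The undecidability results in this section come from the following theorem of Slobodskoi \cite{slob}: there is no algorithm that decides, given a finite group presentation and a word $w$, whether $w$ is nontrivial in some finite quotient of the presented group. We first restate it in terms of partial multiplication tables, as in Evans \cite{evans53} and \cite{HKMST}.

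A \emph{table} is a finite set $D$ with a distinguished element $\iota$ and an equivalence relation $\sim$ on $D\times D$, such that $(f,\iota)\sim(\iota,g)$ if and only if $f=g$. It is \emph{realisable} if there is a map $\phi$ from $D$ to a finite group with $\phi(\iota)=1$ and
\[
(f,g)\sim(h,k)\iff\phi(f)\phi(g)=\phi(h)\phi(k).
\]
Any such map is injective.

\begin{lem}\label{lem:tables}
Realisability of tables is undecidable.
\end{lem}
\begin{proof}
Given a presentation and a word $w$, let $D_0$ consist of the generators, their formal inverses, and all prefixes of $w$ and of the relators. Consider tables on quotient sets of $D_0$, with $\iota$ the class of the empty word. Call such a table suitable if every relator lies in the class $\iota$, the word $w$ does not, $(z,z^{-1})\sim(\iota,\iota)$ for each generator $z$, and $(p,z)\sim(pz,\iota)$ whenever $pz\in D_0$ has last letter $z$. The finitely many suitable tables can be listed.

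A homomorphism to a finite group that does not kill $w$ gives a realisable suitable table on the image of $D_0$. Conversely, if $\phi$ realises a suitable table, then by induction on length $\phi$ agrees on $D_0$ with a homomorphism from the free group. This homomorphism kills the relators but not $w$. An algorithm for realisability would therefore contradict Slobodskoi's theorem.
\end{proof}

To a table we associate a finite monoid with zero $S_0$, which is a version of the split systems of \cite{HKMST}. Besides $0$ and $1$, its elements are idempotents $e_1,e_2,e_3$, two copies $f',f''$ of each $f\in D$, and the $\sim$-classes $[f,g]$. We put
\[
e_1f'=f'=f'e_2,\quad e_2f''=f''=f''e_3,\quad e_1[f,g]=[f,g]=[f,g]e_3,\quad f'g''=[f,g],
\]
and all products not yet specified are zero. This is a category with three objects, made into a monoid with zero, so it is associative. The use of $\mathcal H$-classes in the next lemma follows \cite{sapir,jackson}.

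\begin{lem}\label{lem:split}
The following are equivalent.
\begin{enumerate}
\item The table is realisable.
\item In some finite extension of $S_0$, we have $e_1\GR f'\GL e_2\GR f''\GL e_3$ for all $f\in D$.
\item In some finite extension of $S_0$, we have $f'\GH\iota'$, $f''\GH\iota''$ and $[f,\iota]\GH[\iota,\iota]$ for all $f\in D$.
\end{enumerate}
If they hold, a single finite extension $T_0$, with the same identity and zero as $S_0$, serves for both \textup{(2)} and \textup{(3)}.
\end{lem}
\begin{proof}
If $\phi$ realises the table in $G$, let $T_0=M_3(G\cup\{0\})$. The assignments
\[
e_i\mapsto E_{ii},\quad f'\mapsto\phi(f)E_{12},\quad f''\mapsto\phi(f)E_{23},\quad [f,g]\mapsto\phi(f)\phi(g)E_{13}
\]
extend to an embedding preserving $0$ and $1$, and (2) holds in $T_0$.

Any extension satisfying (2) satisfies (3). This is clear for $f'$ and $f''$. Also $f'\iota''\GR f'e_2\GR e_1$ and $f'\iota''\GL e_2\iota''\GL e_3$, so the elements $[f,\iota]$ are all $\mathcal H$-related.

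Now let (3) hold in $T$, and let $H$ be the $\mathcal H$-class of $h=[\iota,\iota]$. For $x,y\in H$, write $x=sh$ with $s\in T^1$, and put $x\circ y=sy$. This is well defined since $y\in hT^1$. It makes $H$ a group with identity $h$, namely its Sch\"utzenberger group \cite[Section 2.4]{CP}. Let $\phi(f)=[f,\iota]=[\iota,f]$. If $f'=s\iota'$ then $\phi(f)=sh$, so
\[
\phi(f)\circ\phi(g)=s\iota'g''=f'g''=[f,g].
\]
Hence $\phi$ realises the table.
\end{proof}

The number of conditions in Lemma \ref{lem:split} grows with the table. To obtain fixed systems we compress them into one condition on diagonal matrices.

\begin{lem}\label{lem:diag}
Let $T$ be an extension of $M_n(S_0)$, and regard it as an extension of $S_0$ by means of the corner $S_0E_{11}$. If $\diag(s_1,\dots,s_n)\GR\diag(t_1,\dots,t_n)$ in $T$, then $s_i\GR t_i$ in $T$ for every $i$. The same holds for $\mathcal L$.
\end{lem}
\begin{proof}
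Multiplying on the left by $E_{1i}$ gives $s_iE_{1i}\GR t_iE_{1i}$, and $sE_{1i}\GR sE_{11}$ for every $s\in S_0$. The argument for $\mathcal L$ is dual.
\end{proof}

The first of the two resulting encodings is a form of the theorem of Kublanovsky and Sapir \cite{KS}.

\begin{pro}\label{pro:J}
From a table one can construct a finite monoid with zero $S$, an element $\alpha\in S$ and an idempotent $\beta\in S$, with the following properties.
\begin{enumerate}
\item If $\beta\leJ\alpha$ in a finite extension of $S$, then the table is realisable.
\item If the table is realisable, then $\alpha\GJ\beta$ in a finite extension having the same identity and zero as $S$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $l=2|D|$. List the pairs $(f',e_1)$ and $(f'',e_2)$ as $(s_i,t_i)$ for $1\leq i\leq l$, and the pairs $(f',e_2)$ and $(f'',e_3)$ as $(s_i,t_i)$ for $l<i\leq2l$. In $S=M_{2l}(S_0)$ put
\[
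\alpha=\diag(s_1,\dots,s_{2l}),\quad \beta=\diag(t_1,\dots,t_{2l}),\quad \gamma=\diag(s_1,\dots,s_l,t_{l+1},\dots,t_{2l}).
\]
Since $t_is_i=s_i$ for $i\leq l$ and $s_it_i=s_i$ for $i>l$, we have $\alpha\leL\gamma\leR\beta$. If $\beta\leJ\alpha$ in a finite extension, stability gives $\alpha\GL\gamma\GR\beta$ there. Lemma \ref{lem:diag} then yields condition (2) of Lemma \ref{lem:split}. Conversely, if the table is realisable then $\alpha\GL\gamma\GR\beta$ in $M_{2l}(T_0)$.
\end{proof}

\begin{pro}\label{pro:H}
From a table one can construct a finite monoid $S$ and elements $\alpha,\beta$, which are $\mathcal J$-related in $S$, such that the table is realisable if and only if $\alpha\GH\beta$ in a finite extension of $S$.
\end{pro}
\begin{proof}
List the pairs of elements in Lemma \ref{lem:split}(3) as $(s_i,t_i)$ for $1\leq i\leq l$. In $S=M_{2l}(S_0)$ put
\[
\alpha=\diag(s_1,\dots,s_l,t_1,\dots,t_l),\qquad \beta=\diag(t_1,\dots,t_l,s_1,\dots,s_l).
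\]
These are conjugate by a permutation matrix, so they are $\mathcal J$-related. If they are $\mathcal H$-related in a finite extension, Lemma \ref{lem:diag} gives condition (3) of Lemma \ref{lem:split}. If the table is realisable, they are $\mathcal H$-related in $M_{2l}(T_0)$.
\end{proof}

\subsection{Systems of divisibility conditions}
A \emph{divisibility system} consists of equations of the forms $a=bx$, $a=xb$ and $a=xby$, where in each equation $a,b$ are different constants, and no unknown occurs twice in the system. An identity can be adjoined to any extension, so these equations express $a\leR b$, $a\leL b$ and $a\leJ b$. Every finite conjunction of Green's preorders and equivalences between constants can be written in this way.

We view the system as a directed graph on its constants, the three forms of equation giving an $\mathcal R$-edge, an $\mathcal L$-edge and a $\mathcal J$-edge from $a$ to $b$. Let $\preceq$ be the least preorder on the constants such that
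\begin{itemize}
\item $a\preceq b$ for every $\mathcal R$-edge from $a$ to $b$, and
\item $b\preceq a$ whenever such an edge lies on a directed cycle, whose other edges may be of any kind.
\end{itemize}
The system is \emph{right-sided} if it has no $\mathcal L$-edges and $a\preceq b$ for every $\mathcal J$-edge from $a$ to $b$. \emph{Left-sided} systems are defined by interchanging $\mathcal R$ and $\mathcal L$.

\begin{thm}\label{thm:green}
Let $\Sigma$ be a divisibility system. If $\Sigma$ is right-sided or left-sided, then $\Fin(\Sigma)$ is decidable in polynomial time. Otherwise it is undecidable.
\end{thm}
\begin{proof}
Let $\Sigma$ be right-sided. By stability, a finite monoid contains a solution if and only if $a\leR b$ holds there whenever $a\preceq b$. So Lemma \ref{lem:lyapin} applies. The left-sided case is dual.

Next suppose that $\Sigma$ has both an $\mathcal R$-edge and an $\mathcal L$-edge, and fix one of each. Take $S,\alpha,\beta$ from Proposition \ref{pro:H}. A loopless graph with two edges is bipartite, so we can give every constant the value $\alpha$ or $\beta$ in such a way that each of the two chosen edges joins an $\alpha$ to a $\beta$. All of the conditions hold in an extension where $\alpha\GH\beta$. Conversely, since $\alpha\GJ\beta$, stability shows that the two chosen conditions force $\alpha\GH\beta$ in any finite extension. By Lemma \ref{lem:tables}, $\Fin(\Sigma)$ is undecidable.

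It remains, up to duality, to consider a system with no $\mathcal L$-edges that is not right-sided. Call a $\mathcal J$-edge from $a$ to $b$ \emph{essential} if $a\not\preceq b$. For any edge from $a$ to $b$, let $C(a,b)$ be the set of vertices on directed walks from $a$ to $b$. We claim that there is an essential edge from $a$ to $b$ with the following property:
\begin{equation}\label{eq:cut}
\text{if an $\mathcal R$-edge joins $c,d\in C(a,b)$, then }a\preceq c\iff a\preceq d.
\end{equation}
If some essential edge lies within a strongly connected component, choose it. Then $C(a,b)$ is that component, so every edge in it lies on a cycle, and \eqref{eq:cut} holds.

Otherwise, any two vertices in the same component are $\preceq$-equivalent. Choose an essential edge with $C(a,b)$ minimal. For an edge from $c$ to $d$ within $C(a,b)$ we have $C(c,d)\subseteq C(a,b)$, with equality only if $c$ is in the component of $a$ and $d$ is in that of $b$. So every essential edge within $C(a,b)$ runs from the first of these components to the second. A walk from $a$ to $b$ through a third component would use no essential edge, giving $a\preceq b$. Hence $C(a,b)$ is the union of the two components. No $\mathcal R$-edge runs between them, as this too would give $a\preceq b$. Again \eqref{eq:cut} holds.

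Now take $S,\alpha,\beta$ from Proposition \ref{pro:J}. Give $c\in C(a,b)$ the value $\beta$ if $a\preceq c$, and $\alpha$ otherwise. Give any other constant the value $1$ if there is a directed walk to it from $a$, and $0$ otherwise. The chosen edge asserts $\beta\leJ\alpha$, so if the instance is positive then the table is realisable.

Conversely, if the table is realisable, consider the extension in Proposition \ref{pro:J}(2). An edge that starts at a constant assigned $0$, or ends at one assigned $1$, is satisfied there. Any other edge starts at a vertex accessible from $a$ and ends in $C(a,b)$, so it lies within $C(a,b)$. If it is a $\mathcal J$-edge, it is satisfied because $\alpha\GJ\beta$. If it is an $\mathcal R$-edge, its ends have the same value by \eqref{eq:cut}. So the instance is positive, and Lemma \ref{lem:tables} completes the proof.
\end{proof}

\subsection{Single equations}
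We first note that
\begin{equation}\label{eq:bxc}
a=bxc\text{ is solvable in a finite extension}\iff a\leR b\text{ and }a\leL c\text{ in one}.
\end{equation}
For the nontrivial direction we may take the extension to be regular. If $bb'b=b$ and $cc'c=c$, then $x=b'ac'$ is a solution. Theorem \ref{thm:green} therefore has the following consequence.

\begin{cor}\label{cor:bxb}
$\Fin(a=bxb)$ is undecidable.
\end{cor}

In the next result the unknowns may be repeated freely.

\begin{thm}\label{thm:single}
Let $\Sigma$ be a single equation in which no constant occurs more than once. Then $\Fin(\Sigma)$ is undecidable if one side contains no unknown, while the other side has either
\begin{enumerate}
\item an occurrence of a constant with unknowns somewhere on both its left and its right, or
\item an occurrence of an unknown with constants somewhere on both its left and its right.
\end{enumerate}
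In all other cases $\Fin(\Sigma)$ is decidable in polynomial time.
\end{thm}
\begin{proof}
An equation without unknowns is checked in $S$. If both sides contain an unknown, we obtain a solution by adjoining a zero. So let the equation be $U=V$, where $U$ is a word in the constants and
\[
V=w_0V_1w_1\cdots V_kw_k\qquad(k\geq1).
\]
Here the $V_i$ are nonempty words in the unknowns, and the $w_i$ are words in the constants, of which only $w_0$ and $w_k$ may be empty. As no constant is repeated, in a monoid we can give $U$ and the nonempty $w_i$ any values we please.

Suppose that $k=1$. By Lemma \ref{lem:roots}, the word $V_1$ can be made to take any value in a further finite extension, by giving all unknowns the same value. So we may treat $V_1$ as a single unknown. If $w_0$ and $w_1$ are both empty, every instance is positive. If exactly one is empty, Lemma \ref{lem:lyapin} or its dual applies. If neither is empty we are in case (2). Take $S,\alpha,\beta$ from Proposition \ref{pro:H}, and give $U$ the value $\alpha$, and $w_0,w_1$ the value $\beta$. By \eqref{eq:bxc} and stability, this instance is positive if and only if the table is realisable.

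Now suppose that $k\geq2$, which is case (1). Let $i$ be the length of $V_1$, let $j$ be the length of $V_2\cdots V_k$, and put $N=i+j+1$. Take $S,\alpha,\beta$ from Proposition \ref{pro:J}. In $M_{N+1}(S)$, with indices $0,\dots,N$, give $U$ the value $\beta E_{0N}$, give $w_1$ the value $\alpha E_{i,i+1}$, and let the remaining constants be the identity matrix. A solution in a finite extension gives $\beta E_{00}\leJ\alpha E_{00}$, so the table is realisable.

Conversely, if the table is realisable then $\beta=p\alpha q$ for some $p,q$ in a finite extension $T$ with the same identity and zero as $S$. In $M_{N+1}(T)$ give every unknown the value
\[
x=pE_{01}+\sum_{0<h<i}E_{h,h+1}+qE_{i+1,i+2}+\sum_{i+1<h<N}E_{h,h+1}.
\]
Then $V$ takes the value $x^i(\alpha E_{i,i+1})x^j=p\alpha qE_{0N}=\beta E_{0N}$, as required.
\end{proof}

\section{Variations and some open problems}\label{sec:open}

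\subsection{Infinite extensions}
Let $\Ext(\Sigma)$ be the problem with the same instances as $\Fin(\Sigma)$, but in which the extension may be infinite. The construction of Section \ref{sec:general} applies to this problem as well, with a simpler machine.

\begin{thm}
From an index for a c.e.\ set $A$, one can construct a system $\Sigma$ with two constants and two unknowns such that $\Ext(\Sigma)$ is Turing equivalent to $A$.
\end{thm}
\begin{proof}
Let $W=\{2\}\cup\{p_{i+1}\mid i\in A\}$. Let $M$ be a dial machine that enumerates $W$ without using the dial. Whenever a prime $p$ is output, $M$ may either continue, or add one to the dial $p$ times and then enter $o$ by testing that the dial is zero. State $o$ occurs in a reachable $n$-configuration exactly when $n$ divides a member of $W$, that is, when $n\in W\cup\{1\}$.

If $ab=b=b^2$, then $\Sigma_M$ has a solution in $S^1$ as in Proposition \ref{pro:exact}. Together with Lemmas \ref{lem:sound}(1) and \ref{lem:complete}, this shows that $(S,a,b)$ is a positive instance of $\Ext(\Sigma_M)$ if and only if $ab=b$, and either $b=b^2$ or the period of $a$ is not in $W\cup\{1\}$. The proof is completed as for Theorem \ref{thm:main}.
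\end{proof}

\subsection{Repeated unknowns}
Theorem \ref{thm:green} concerns systems in which each unknown occurs once. Proposition \ref{pro:J} also applies to some familiar systems in which unknowns occur twice, such as the one defining conjugacy.

\begin{eg}
$\Fin(a=xy,\ b=yx)$ is undecidable.
\end{eg}
\begin{proof}
Take $S,\alpha,\beta$ from Proposition \ref{pro:J}, and in $M_5(S)$ let $a=\beta E_{01}+\beta E_{12}$ and $b=\alpha E_{34}$. Any solution satisfies $\beta E_{02}=a^2=xby$, so if there is one in a finite extension then the table is realisable.

Conversely, let $\alpha\GJ\beta$ in a finite extension $T$ with the same identity and zero. Choose $s\in T$ with $\alpha\GR s\GL\beta$. As $s\beta=s$, we can write $\alpha=st$ with $t\in\beta T$, and then $t\GR\beta$ by stability. So $\beta=ps=tq$ for some $p,q\in T$. A solution in $M_5(T)$ is given by $x=pE_{03}+tE_{14}$ and $y=sE_{31}+qE_{42}$.
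\end{proof}

\begin{problem}
Consider systems in which each equation has a single constant as one side and a word in the unknowns as the other, and in which each unknown occurs at most twice. For which of these is $\Fin(\Sigma)$ decidable?
\end{problem}

\subsection{Repeated constants}
The hypothesis on constants in Theorem \ref{thm:single} cannot be dropped. For example, $a=xay$ is always solvable. Also $a=xa^2y$ is solvable in a finite extension exactly when $a$ lies in a subgroup of $S$. On the other hand, our proof of Theorem \ref{thm:main} uses many equations, so it does not rule out an effective description for single equations.

\begin{problem}
Is there an algorithm that recognises the single equations $\Sigma$ for which $\Fin(\Sigma)$ is decidable? Can $\Fin(\Sigma)$ have intermediate Turing degree when $\Sigma$ is a single equation?
\end{problem}

\end{document}
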